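\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Efficient trisections of ample divisors and branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambert-Cole and Meier conjectured that every simply-connected complex surface has an \emph{efficient} trisection, meaning one whose sectors are four-balls. They proved this for complete intersections in projective space and for cyclic covers of $\CP^2$ and $\CP^1\times\CP^1$. We prove it for all sufficiently ample divisors in an arbitrary simply-connected projective threefold, and for all cyclic covers of an arbitrary simply-connected projective surface with sufficiently ample branch curve. The ampleness bound is absolute: for divisors, eight times any very ample class suffices. These surfaces therefore have trisection genus $b_2$, and they can be built without 1--handles and 3--handles. We do not settle the full conjecture.
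\end{abstract}

\maketitle

\section{Introduction}

By the work of Smale, a closed, simply-connected manifold of dimension at least five can be built without 1--handles. The corresponding question in dimension four is Problem~4.18 on Kirby's list~\cite{Kirby}. Affirmative answers have mostly come one family at a time, as in the work of Akbulut and Kirby~\cite{AK}, Mandelbaum~\cite{Man}, Yasui~\cite{Yasui}, Baykur~\cite{Baykur}, and Lee and Yun~\cite{LY}. The trisections of Gay and Kirby~\cite{GK} lead to a finer version of the question, which we study here for complex surfaces.

A \emph{trisection} writes a closed four-manifold as $X=Z_1\cup Z_2\cup Z_3$, where
\begin{enumerate}
\item the \emph{sectors} $Z_i$ are four-dimensional 1--handlebodies;
\item any two sectors meet in a three-dimensional handlebody; and
\item these three handlebodies have a common boundary, called the \emph{core}.
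\end{enumerate}
The least genus of a core is the \emph{trisection genus} $g(X)$. A trisection is \emph{efficient} if its sectors are four-balls. Its core then has genus $b_2(X)$, which is the least possible value, and it induces a handle-decomposition with no 1--handles and no 3--handles.

\subsection{Efficient trisections of complex surfaces}

Lambert-Cole and Meier \cite[Theorem~1.1]{LCM} constructed efficient trisections of the complete intersection surfaces in $\CP^n$ and of the cyclic covers of $\CP^2$ and $\CP^1\times\CP^1$ branched along smooth, connected curves. Their examples include the elliptic surfaces $E(n)$ and the Horikawa surfaces $H(n)$. Spreer and Tillmann treated $K3$ by other means~\cite{ST}, and Isoshima has since drawn minimal genus diagrams for $E(n)$~\cite{Iso}. The following is Conjecture~1.2 of~\cite{LCM}.

\begin{conjecture}[Lambert-Cole--Meier]\label{conj}
Every simply-connected compact complex surface has an efficient trisection.
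\end{conjecture}

The constructions of~\cite{LCM} start from an explicit efficient trisection of a rational surface and lift it through branched covers. Our main result allows an arbitrary simply-connected ambient variety, about whose handle structure nothing is assumed. Line bundles are written additively.

\begin{theorem}\label{main}
The following surfaces admit efficient trisections. In each case, $A$ is any very ample line bundle and $N$ is any globally generated line bundle, possibly trivial.
\begin{enumerate}
\item Every smooth surface in the linear system $|8A+N|$ on a smooth, simply-connected, projective threefold.
\item Every $n$--fold cyclic cover of a smooth, simply-connected, projective surface, branched along a smooth curve in $|nL|$, where $L=mA+N$ and $n,m$ are positive integers with $(n-1)m\geq 7$.
\end{enumerate}
In particular, each such surface $X$ has $g(X)=b_2(X)$ and has a handle-decomposition with no 1--handles and no 3--handles.
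\end{theorem}

Part (1) covers $|kA|$ for all $k\geq 8$. In part (2), the choice $m=7$ works for every $n\geq 2$, and any very ample $L$ works once $n\geq 8$. The base in (2) may be, for instance, any Dolgachev surface or the Barlow surface. We know of no earlier result in the literature that gives efficient trisections for an arbitrary threefold or an arbitrary base.

\begin{corollary}\label{cor}
Let $X$ be a smooth surface that is a complete intersection of very ample divisors in a smooth, simply-connected, projective variety. If one of the divisors has class $8A+N$ as above, then $X$ admits an efficient trisection.
\end{corollary}

\begin{proof}
The diffeomorphism type of $X$ depends only on the classes of the divisors, so we may take the divisors to be general. The remaining divisors then cut out a smooth threefold, which is simply-connected by the Lefschetz hyperplane theorem.
\end{proof}

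\subsection{Lefschetz fibrations and monodromy}

Trisections have been built from Lefschetz pencils and fibrations by Gay~\cite{Gay}, Castro and Ozbagci~\cite{CO}, Baykur and Saeki~\cite{BSa}, and Isoshima and Yabuguchi~\cite{IY}. In these constructions, each sector carries the fundamental group of a punctured fiber. To obtain four-balls, we need three separate systems of vanishing cycles, each of which cancels all the 1--handles of the fiber. Baykur used fiber sums to cancel handles in this way~\cite{Baykur}.

The surfaces of Theorem~\ref{main} are fiber sums; decompositions of this kind go back to Mandelbaum and Moishezon~\cite{MM}. We let the fiber degenerate so that it contains at least seven hyperplane sections of a surface $S$. The vanishing cycles visible in this degeneration cancel the handles of one hyperplane section against those of the next. This leaves the handles of a single hyperplane section, and their number depends on $S$.

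To remove these, we reglue the fiber sum by a mapping class that shifts the vanishing cycles of one summand by one handle relative to the other. Each cancellation then enables the next, and this is why our bound is independent of $S$. A theorem of Banerjee and Salter~\cite{BS}, stated below as Theorem~\ref{thm:BS}, ensures that the regluing does not change the four-manifold.

\subsection{The remaining cases}

Theorem~\ref{main} falls short of Conjecture~\ref{conj}. It says nothing about surfaces that are not sufficiently ample divisors or covers, such as the Dolgachev surfaces themselves. It also does not recover the low degree examples of~\cite{LCM}. Our constants are dictated by the hypothesis of Theorem~\ref{thm:BS}, and we do not claim that they are sharp.

\begin{question}
Does every smooth ample divisor in a simply-connected projective threefold admit an efficient trisection?
\end{question}

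\subsection*{Organization}

Section~\ref{sec:lef} gives a criterion for a Lefschetz fibration to have an efficient trisection. Section~\ref{sec:layers} introduces systems of curves called layers and constructs the regluing map. These two sections use no complex geometry, apart from the statement of Theorem~\ref{thm:BS}. In Section~\ref{sec:pencil}, we find layers among the vanishing cycles of a pencil. In Section~\ref{sec:proof}, we prove Theorem~\ref{main}.

\section{Trisections from Lefschetz fibrations}\label{sec:lef}

In this section, we reduce the construction of an efficient trisection to a statement about curves on a surface. We write $\nu(\cdot)$ for a regular neighborhood, and we smooth corners without comment.

\subsection{Words}

Let $f\colon X\to S^2$ be a Lefschetz fibration with closed, connected fiber $\Sigma$. A distinguished system of paths determines a \emph{word} of vanishing cycles, which we call its \emph{letters}. Changes of paths correspond to Hurwitz moves. We use two standard facts.
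\begin{enumerate}
\item[(H1)] Adjacent letters can be interchanged so that a prescribed one of them is unchanged. The other is changed by a Dehn twist, or an inverse twist, about the first.
\item[(H2)] If the twists of a word $w$ have trivial product and $\phi$ lies in the group they generate, then $w$ is Hurwitz equivalent to $\phi(w)$ \cite[Lemma~6]{Auroux}.
\end{enumerate}
By (H1), any set of letters can be moved to the front of a word without changing the others. Likewise, a consecutive block can be moved to the end without changing the other letters, at the cost of applying a single diffeomorphism to the block.

The next definition is close to the assemblages of Calderon and Salter~\cite{CS}.

\begin{definition}
Let $U\subset U'$ be subsurfaces of $\Sigma$. A collection of letters \emph{builds $U'$ from $U$} if
\begin{enumerate}
\item up to collars, $U'$ is obtained from $U$ by successively attaching bands $h_1,\dots,h_k$; and
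\item the collection contains letters $c_1,\dots,c_k$ such that $c_j$ lies in $U\cup h_1\cup\dots\cup h_j$ and crosses the cocore of $h_j$ exactly once.
\end{enumerate}
It \emph{builds $U'$} if it builds $U'$ from a disk. It is \emph{complete} if it builds a subsurface whose complement is a nonempty union of disks.
\end{definition}

Suppose that $c_1,\dots,c_k$ build $U'$ from a disk as in the definition. Attach 2--handles to $U'\times D^2$ along these curves, placed in distinct pages in any order. The result is a four-ball. Indeed, the 1--handle $h_k\times D^2$ meets only the attaching circle $c_k$ and cancels against it, and we continue by induction.

\subsection{A criterion for efficiency}

A \emph{weak trisection} is a decomposition satisfying conditions (2) and (3) in the definition of a trisection, with arbitrary sectors.

\begin{lemma}\label{lem:absorb}
Let $X=Z_1\cup Z_2\cup Z_3$ be a weak trisection. Let $E\subset Z_1$ be a union of disjoint, properly embedded disks whose boundaries $K_1,\dots,K_k$ lie in distinct levels of a collar of the core in $H=Z_1\cap Z_3$. Then $X$ has a weak trisection with sectors diffeomorphic to $Z_1\setminus\nu(E)$, $Z_2$, and $Z_3$.
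\end{lemma}

\begin{proof}
Let $K=\partial E$, and make the projections of the $K_j$ to the core transverse. In each $K_j$, choose a short arc whose projection misses the other projections, and push it across the core into $H'=Z_1\cap Z_2$. Then $K\cap H'$ is a trivial tangle. So is $K\cap H$: each strand has a vertical bridge disk that misses all deeper strands and the endpoints of all other strands, so the strands can be shrunk one at a time, starting with the shallowest.

Add a neighborhood of $K\cap H'$ to $Z_3$. This is the usual stabilization. It gives a weak trisection in which $Z_3$ and $H$ have each gained $k$ 1--handles, and the other sectors are unchanged up to diffeomorphism. Push $K$ into the enlarged handlebody $H$. The curve $K_j$ runs once over the $j^{\text{th}}$ new handle and misses the others. Since the tangle in the old $H$ was trivial, the $K_j$ are the cores of solid torus summands in a boundary connected sum decomposition of the enlarged $H$.

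Now transfer $\nu(E)$ from $Z_1$ to $Z_3$. This attaches 2--handles to $Z_3$ that cancel its new 1--handles. It changes $H$ by surgery on $K$, which again gives a handlebody. The core and the other two handlebodies are unaffected.
\end{proof}

The next proof starts from the device that Gay and Kirby used to trisect surface bundles over $S^2$~\cite{GK}.

\begin{proposition}\label{prop:criterion}
If a word for $f\colon X\to S^2$ contains three disjoint, consecutive, complete blocks, then $X$ admits an efficient trisection.
\end{proposition}

\begin{proof}
By (H1), we may assume that the word is $y\,x_1x_2x_3$, where $x_i$ builds a subsurface $U_i$ with one letter for each band, and $\Sigma\setminus U_i$ is a nonempty union of disks. Isotope the letters of $y$ into $U_1$.

Divide $S^2$ into three bigons $D_1,D_2,D_3$ with vertices at the poles, and put the base point at the north pole. Arrange that $D_1$ contains the paths for $yx_1$, that $D_2$ contains those for $x_2$, and that $D_3$ contains those for $x_3$. Let $a_i=D_i\cap D_{i+1}$, with indices taken modulo three.

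The disks $\Sigma\setminus U_i$ extend to a union $\cN_i$ of trivial disk sub-bundles over $D_i$. After shrinking and perturbing these, we may assume that $\cN_1,\cN_2,\cN_3$ are disjoint, since two of them can meet only over an arc. Let $W_i$ be the closure of $f^{-1}(D_i)\setminus\cN_i$, and set
\[Z_i=W_i\cup\cN_{i+1}.\]
Each component of $\cN_{i+1}$ is a four-ball meeting $W_i$ in a three-ball, so $Z_i\cong W_i$.

The intersection $Z_i\cap Z_{i+1}$ has three parts.
\begin{enumerate}
\item The set $f^{-1}(a_i)\setminus(\cN_i\cup\cN_{i+1})$ is the product of an interval with a connected surface with boundary.
\item The vertical boundary of $\cN_{i+1}$ is a union of solid tori, each attached to (1) along a longitudinal annulus.
\item The part of $\cN_{i+2}$ over $a_{i+2}$ is a union of 1--handles attached to (1).
\end{enumerate}
Hence $Z_i\cap Z_{i+1}$ is a handlebody. Its boundary consists of the two polar fibers, punctured along all the $\cN_j$, and joined by the vertical boundary of each $\cN_j$ over $a_j$. This surface is independent of $i$, so we have a weak trisection.

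The manifolds $W_2$ and $W_3$ are four-balls, by the cancellation described above. Let $E\subset W_1$ consist of the Lefschetz thimbles for $y$, with their paths ending at distinct points of $a_3$ near the north pole. Removing $\nu(E)$ removes the 2--handles for $y$, so $W_1\setminus\nu(E)$ is a four-ball. The components of $\partial E$ lie in distinct fibers. Within those fibers, we can isotope them off the disks corresponding to $\cN_2$ and $\cN_3$. They then lie in distinct levels of a collar of the core in $Z_1\cap Z_3$, and Lemma~\ref{lem:absorb} applies.
\end{proof}

\section{Layers and higher spin structures}\label{sec:layers}

In this section, we describe the systems of curves that will occur as vanishing cycles. We then construct the mapping class used to reglue the fiber sum.

\subsection{Layers}

Let $C$ be a connected surface of genus $g$ with $b$ boundary components, and let $h$ be a simple branched covering of degree $V$ from $C$ to a disk. Choose an interior regular value $o$ and a distinguished system of paths from $o$ to the branch values. Over each path lies one arc that passes through the ramification point and joins two points of $h^{-1}(o)$. These arcs are the edges of a graph $\Lambda$ with $V$ vertices, and $C$ is a regular neighborhood of $\Lambda$.

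Let $Y\to C$ be the pullback of the double cover of the disk branched at $o$. The preimage of an edge $e$ is a simple closed curve $c_e$.

\begin{definition}
The word formed by the curves $c_e$ is a \emph{layer} on $Y$ of type $(g,b,V)$.
\end{definition}

Changing the paths changes the layer by Hurwitz moves. Choose a slit from $o$ to the boundary of the disk that misses the paths. Its preimage divides $Y$ into two \emph{halves} $Y^\pm$, and each $c_e$ consists of one arc in each half. Up to collars, $Y$ is obtained from $Y^-$ by attaching bands along the arcs in $Y^+$, and vice versa. This proves the following.

\begin{lemma}\label{lem:extend}
Let $U$ and $Y$ be subsurfaces of $\Sigma$ such that $U\cap Y$ is one half of $Y$ with respect to a layer. Then that layer builds $U\cup Y$ from $U$.\qed
\end{lemma}

Each edge of $\Lambda$ determines a transposition of the vertices. The boundary components of a neighborhood of a connected subgraph correspond to the cycles of the ordered product of its transpositions, acting on its vertices. We need the Clebsch--Hurwitz theorem in the following form.

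\begin{theorem}[\cite{Kl}; see also {\cite[Theorem~A]{MP}}]\label{thm:CH}
Two sequences of transpositions in $S_V$ are Hurwitz equivalent if they have the same length and the same product, and each generates a transitive subgroup.
\end{theorem}

The graph $\Lambda$ has $V+b-2+2g$ edges. A permutation with $b$ cycles has a transitive factorization of length $V+b-2$, and we may insert $2g$ further copies of the first factor. Thus, we can choose the paths so that the first $2g+1$ edges of $\Lambda$ have the same endpoints. We then say that the layer is in \emph{normal form}, and we call the last $2g$ of these edges \emph{repeated}.

\subsection{Higher spin structures}

An \emph{$r$--spin structure} on $\Sigma$ is a class $\xi\in H^1(UT\Sigma;\ZZ/r)$ that takes the value $1$ on the fiber of the unit tangent bundle. Two such structures differ by an element of $H^1(\Sigma;\ZZ/r)$. Evaluating $\xi$ on tangent lifts gives the \emph{winding number} $\xi(c)$ of an oriented simple closed curve. We use the following facts.
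\begin{enumerate}
\item[(S1)] The Dehn twist $\tau_x$ satisfies $\xi(\tau_x(c))=\xi(c)+\langle c,x\rangle\,\xi(x)$. The winding numbers of the oriented boundary curves of a subsurface sum to its Euler characteristic. See~\cite{HJ}.
\item[(S2)] Consider a surface of genus at least two with connected boundary. If $r$ is odd, any two $r$--spin structures on it are related by a diffeomorphism fixing the boundary. If $r$ is even, this holds exactly when their Arf invariants agree. See \cite[Theorem~2.9]{RW}. The Arf invariant is additive when a surface is cut along a separating curve.
\end{enumerate}

\begin{theorem}[Banerjee--Salter {\cite[main theorem]{BS}}]\label{thm:BS}
Let $S$ be a smooth, simply-connected, projective surface. Let $L$ be the sum of a $6$--jet ample line bundle and a very ample line bundle, and let $\Sigma\in|L|$ be smooth. Then the monodromy group of the family of smooth members of $|L|$ is the stabilizer of an $r$--spin structure in the mapping class group of $\Sigma$, for some $r\geq 1$.
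\end{theorem}

The theorem applies to $\mu A+N$ whenever $\mu\geq 7$, since $6A$ is $6$--jet ample.

\subsection{Shifting one layer against another}

A layer on $Y$ has too few curves to build $Y$. We now show that two layers suffice, once one of them has been moved.

\begin{proposition}\label{prop:shift}
Let $\xi$ be an $r$--spin structure on $\Sigma$. Let $Q$ and $Q'$ be layers in normal form on a subsurface $Y\subset\Sigma$, both of type $(g,b,V)$, where $b\geq 2$ and $V\geq b+10$. Then there is a diffeomorphism $\phi$, supported in $Y$ and preserving $\xi$, such that $Q\cup\phi(Q')$ builds $Y$.
\end{proposition}

\begin{proof}
Call an orientation-preserving embedding $\iota$ of a subsurface $T\subset\Sigma$ into $\Sigma$ \emph{admissible} if $\iota^*\xi=\xi|_T$. We construct $\phi$ as an admissible embedding, one band at a time.

\smallskip
\emph{Step 1: Extending over a band.} Let $\iota$ be admissible, and let $W$ be a connected subsurface of genus at least two that meets $\iota(T)$ only along its boundary. Attach a band to $T$ whose feet are sent into $\partial W$. We claim that $\iota$ extends admissibly over this band, with core a nonseparating arc in $W$. Moreover, suppose that $W^+$ is obtained from $W$ by attaching a band $\beta$ disjoint from $\iota(T)$. Then the core can instead be chosen to be nonseparating in $W^+$ and to cross the cocore of $\beta$ exactly once.

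By (S1) and the Euclidean algorithm, every one-holed torus contains a nonseparating curve of winding number zero. Take such curves in two disjoint one-holed tori in $W$. Their band sum is a nonseparating curve $x\subset W$ with $\xi(x)=\pm1$.

Choose the core of the band to cross $x$ exactly once. For the second assertion, run from the first foot to one side of $x$, then from the other side of $x$ to $\beta$, then over $\beta$ and on to the second foot. The first two of these arcs join distinct boundary components of $W$ cut along $x$, so they do not disconnect it, and the last arc exists.

In either case the core is nonseparating, because it meets $x$ once. The band adds at most one generator to $H_1(T)$, represented by a curve that runs over it once. Twisting the core about $x$ changes the winding number of the image of this curve by $\pm 1$. A suitable power of the twist therefore makes the extension admissible.

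\smallskip
\emph{Step 2: Two filtrations.} Put $\ell=2g+b-1$ and $m_j=\min(j,b-1)$. In the graph for $Q$, choose a spanning tree containing the first edge. List the other edges as $e_1,\dots,e_\ell$, with the repeated edges first. Let $U_j\subset Y$ be the preimage of a neighborhood of the tree together with $e_1,\dots,e_j$.

The curves over the edges of the tree build $U_0$. The surface $U_j$ is obtained from $U_{j-1}$ by attaching two bands $e_j^+$ and $e_j^-$, and $c_{e_j}$ runs once over each. Up to a collar, $U_\ell=Y$. The neighborhood of the graph has one or two boundary components for $j\leq 2g$, and it has one for $j=0$ and $j=2g$. Each later edge adds at most one component. Hence
\[b_1(U_j)=V-1+2j,\qquad |\partial U_j|\leq 2+2m_j.\]

In the graph for $Q'$, choose a subtree with $b$ vertices that contains the first edge. List its edges as $e'_1,\dots,e'_{b-1}$, so that each initial segment is connected. Let $e'_b,\dots,e'_\ell$ be the repeated edges. Let $T_j\subset Y$ be the preimage of a neighborhood of $e'_1\cup\dots\cup e'_j$, and let $T_0$ be the preimage of a disk about an endpoint of $e'_1$.

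Then $T_j$ is obtained from $T_{j-1}$ by attaching one band if $j\leq b-1$, and two bands otherwise. The curve $c'_j\in Q'$ over $e'_j$ lies in $T_j$ and runs once over the last band attached. We have
\[b_1(T_j)=2j-m_j,\qquad |\partial T_j|\leq 4.\]
The neighborhood of $e'_1\cup\dots\cup e'_\ell$ has connected boundary. Its complement is therefore connected, and it contains $V-b>0$ branch points. It follows that $Y\setminus T_\ell$ is connected.

\smallskip
\emph{Step 3: The shift.} We construct compatible admissible embeddings $\iota\colon T_j\to\operatorname{int}U_j$ such that $W_j=U_j\setminus\iota(T_j)$ is connected. For any such embedding, an Euler characteristic count gives
\begin{align*}
2\operatorname{genus}(W_j)&=2+b_1(U_j)-b_1(T_j)-|\partial U_j|-|\partial T_j|\\
&\geq V-m_j-5\geq V-b-4\geq 6.
\end{align*}

Begin with any orientation-preserving embedding of the disk $T_0$. Suppose that $\iota$ is defined on $T_{j-1}$. If there are two new bands, use Step~1 to embed the first in $W_{j-1}$. The complement stays connected and still has genus at least two. Then use Step~1 to embed the last band in $U_{j-1}\cup e_j^+$ so that it runs once over $e_j^+$. The complement $W_j$ is connected, so the induction continues.

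By construction, $\iota(c'_j)$ builds $U_{j-1}\cup e_j^+$ from $U_{j-1}$. The curve $c_{e_j}$ then builds $U_j$ from $U_{j-1}\cup e_j^+$. Thus $Q$ and the curves $\iota(c'_j)$ together build $Y$.

\smallskip
\emph{Step 4: Extending to $\Sigma$.} Extend $\iota$ by the identity on $\Sigma\setminus\operatorname{int}Y$. The complements of its domain and of its image are both connected, and the latter has genus at least three. Enlarge the domain by bands, each joining two distinct boundary components of its complement, until the complement $W$ has connected boundary. Extend $\iota$ admissibly over these bands by Step~1. This does not change the genus of either complement.

The two complements now have connected boundary and equal Euler characteristic. So $\iota$ extends to a diffeomorphism $\phi_0$ of $\Sigma$ that is supported in $Y$. The structures $\phi_0^*\xi$ and $\xi$ agree outside $W$. If $r$ is even, they have the same Arf invariant on $\Sigma$, and hence also on $W$. By (S2), there is a diffeomorphism $\psi$ supported in $W$ such that $\psi^*\phi_0^*\xi$ and $\xi$ agree on $W$. Since $\partial W$ is connected, they agree on all of $\Sigma$. Take $\phi=\phi_0\psi$.
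\end{proof}

\section{Vanishing cycles of a pencil}\label{sec:pencil}

In this section, we exhibit layers among the vanishing cycles of a pencil in $|\mu A+N|$. The local model for a layer is a Thom--Sebastiani sum. Simple connectivity plays no role here.

\subsection{The pencil}

Fix a smooth projective surface $S$, a very ample $A$ with $d=A^2\geq 2$, a globally generated $N$, and an integer $\mu\geq 7$. Let $J$ be a section of $N$ whose zero set $C_N$ is smooth or nodal. If $N$ is trivial, take $J=1$. Choose general sections $s,a$ of $A$, and then a general section $G$ of $\mu A+N$. It is enough for these to be general in very ample subsystems. Put
\[v=s/a,\qquad h=G/(Ja^\mu),\]
and let $C_v$ denote the members of the pencil spanned by $s$ and $a$.

On a general $C_v$, the function $h$ has poles of order $\mu$ at the $d$ base points, and it has simple poles at the $A\cdot N$ points of $C_N$. Its degree $V$ and its number of poles $b$ are therefore
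\begin{equation}\label{eq:Vb}
V=\mu d+A\cdot N,\qquad b=d+A\cdot N.
\end{equation}
In particular, $b\geq 2$ and $V\geq b+12$.

Call $v\in\CC$ \emph{good} if $C_v$ is smooth and transverse to $C_N$, the section $G$ does not vanish on $C_v\cap C_N$, and the finite critical points of $h|_{C_v}$ are simple with distinct values. All but finitely many values are good.

The \emph{special} values are the values of $v$ at the nodes of $C_N$ and at the points where $C_N$ is tangent to some $C_v$. By generality, these values are distinct and different from $\infty$, and the tangencies are simple. For each special value $\theta$, the curve $C_\theta$ is smooth, and $G$ does not vanish on $C_\theta\cap C_N$. At a node, $C_\theta$ is transverse to both branches.

Choose general real polynomials $p$ and $q$ of degrees $\mu$ and $\mu-1$ whose roots are real and interlacing. Let $v_1<\dots<v_\mu$ be the roots of $p$, and put $\rho=-p/q$. By the \emph{roots} at $u$, we mean the roots of $p+uq$; these form the set $\rho^{-1}(u)$.

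Let $\Delta\subset\CC$ be a large disk about $0$ containing the critical values of $\rho$. One component of $\rho^{-1}(\CP^1\setminus\Delta)$ is a disk containing $\infty$, on which $\rho$ is injective. Let $D$ be the complement of this disk. All roots lie in $D$ when $u\in\Delta$, and all but one lie in $D$ otherwise. After replacing $s$ by a linear combination of $s$ and $a$, we may assume that every point of $D$ is good.

For small $\eps>0$, define
\[F_0=Ja^\mu p(s/a)-\eps G,\qquad B_0=Ja^\mu q(s/a),\qquad \Sigma_u=\{F_0+uB_0=0\}.\]
Write $\Sigma=\Sigma_0$. The curves $\Sigma_u$ miss the base points of the pencil $\{C_v\}$, so $v$ restricts to a map $\Sigma_u\to\CP^1$ of degree $V$.

\begin{lemma}\label{lem:transport}
Fix a path in the $u$--plane along which the roots are simple and good. For small $\eps$, the curves $\Sigma_u$ along this path are smooth. The branch values of $v|_{\Sigma_u}$ consist of a cluster near each root, one simple branch value near each special value coming from a tangency, and two near each special value coming from a node.
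\end{lemma}

\begin{proof}
Over a compact set of values that contains no root, $\Sigma_u$ lies close to the base points and to $C_N$. At a base point, $(s,a)$ are local coordinates and $G\neq0$. On each relevant line through the origin, the equation has $\mu$ simple solutions near the origin, so there is no ramification there. Near $C_N$, the curve $\Sigma_u$ is a small perturbation of $C_N$ that smooths its nodes. This accounts for the branch values near the special values.

Over the good values, $(v,h)$ is a branched covering whose branch locus is locally a disjoint union of graphs $h=\lambda_k(v)$. The curve $\Sigma_u$ is the preimage of the graph $\eps h=p(v)+uq(v)$. Near a simple root, this graph is transverse to the branch locus for small $\eps$, so $\Sigma_u$ is smooth there.
\end{proof}

Consequently, parallel transport along such a path can be chosen to cover, outside small disks about the roots, an isotopy of $\CP^1$ that follows the roots and the remaining branch values.

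Choose real numbers $x_0<v_1<x_1<\dots<v_\mu<x_\mu$. Let $\Sigma_{[i,j]}\subset\Sigma$ be the preimage of the rectangle $[x_{i-1},x_j]\times[-1,1]$, which we may assume lies in $D$. Put $Y_i=\Sigma_{[i,i+1]}$. Up to a collar, $\Sigma_{[1,\mu]}$ is the preimage of $D$.

Let $\eta_1,\dots,\eta_K$ be disjoint arcs outside $D$ that join $\partial D$ to the branch values outside $D$. Each $\eta_j$ determines a band $h_j$ attached to $\Sigma_{[1,\mu]}$, whose core is the lift of $\eta_j$ through the ramification point. The complement of $\Sigma_{[1,\mu]}\cup h_1\cup\dots\cup h_K$ is, up to collars, an unbranched cover of a disk. It is therefore a nonempty union of disks.

We say that the family $\{\Sigma_u\}$ \emph{contains} a cyclically ordered list of letters if they are the vanishing cycles of nondegenerate critical points, taken along paths from $u=0$ that are otherwise disjoint. This property persists under small perturbations of the family.

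\subsection{Collisions of roots}

\begin{proposition}\label{prop:layers}
For small $\eps$, the family $\{\Sigma_u\}$ contains the cyclic word
\[P_1P_2\cdots P_{\mu-1}\;Q_{\mu-1}\cdots Q_2Q_1.\]
Here $P_i$ and $Q_i$ are layers in normal form on $Y_i$, with halves $\Sigma_{[i,i]}$ and $\Sigma_{[i+1,i+1]}$. They have type $(g,b,V)$, where $g$ is the genus of a smooth $C_v$ and $b,V$ are given by~\eqref{eq:Vb}.
\end{proposition}

\begin{proof}
Because the roots of $p$ and $q$ interlace, $\rho$ maps each closed half-plane onto a closed half-plane with degree $\mu$. Each of these two coverings has $\mu-1$ simple branch points, and its boundary monodromy permutes $v_1,\dots,v_\mu$ cyclically.

By Theorem~\ref{thm:CH}, in one half-plane we can choose paths from $u=0$ whose transpositions are $(1\,2),(2\,3),\dots,(\mu-1\;\mu)$, in this order or in the reverse order. The vanishing arc for $(i\;i+1)$ joins $v_i$ to $v_{i+1}$ in a half-plane, so it is isotopic to the segment $[v_i,v_{i+1}]$. The complex conjugate paths give the same arcs in the opposite order. We may keep all these paths in $\Delta$. It remains to show that each collision of two roots contributes a layer.

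Near a critical point of $\rho$ with critical value $u_0$, choose a coordinate $w$ on a small disk $E$ in which $\rho=u_0+w^2$. Let $h_w$ denote the restriction of $h/q(v)$ to $C_{v(w)}$, and let $\lambda_k(w)$ now denote its critical values. The part of $\Sigma_u$ over $E$ has equation
\[w^2+\eps h_w=u-u_0.\]
It is a covering of $E$, branched at the solutions of $w^2+\eps\lambda_k(w)=u-u_0$. The rest of $\Sigma_u$ stays smooth for $u$ near $u_0$.

Replace $h_w$ by $h_{\tau w}$, and let $\tau$ decrease from $1$ to $0$. For small $\eps$, the branch curves in the $(w,u)$--plane stay disjoint. Each has exactly one critical point for the projection to $u$; these points are simple and have distinct values. The family is therefore topologically equivalent to
\[w^2+\eps h_0=u-u_0.\]

After a rotation of coordinates, we may assume that our path arrives at $u-u_0=\delta>0$, where $\delta$ is small and fixed. The fiber there is a double cover of $C_{v(0)}$ with disks about the poles removed, branched over $h_0^{-1}(\delta/\eps)$. As $u$ varies, two of these branch points collide at each critical point of $h_0$. The vanishing cycles are the preimages of the vanishing arcs of $h_0$, so they form a layer. We choose the paths to put it in normal form.

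The halves of this layer lie over the half-disks $\pm\operatorname{Re}w\geq0$, each of which contains one root. Transport back to $u=0$ carries $E$ to a neighborhood of $[v_i,v_{i+1}]$, and it carries the dividing line to an arc separating $v_i$ from $v_{i+1}$. Hence the layer lies on $Y_i$ and has the stated halves.
\end{proof}

\subsection{Passing the special values}

Call a letter \emph{dual to $h_j$} if it lies in $\Sigma_{[1,\mu]}\cup h_j$ and crosses the cocore of $h_j$ exactly once. The cycles in the next proof at a tangency are the tacnodal vanishing cycles that also appear in~\cite{BS}.

\begin{proposition}\label{prop:dual}
For small $\eps$, the family $\{\Sigma_u\}$ contains the following letters, interspersed among those of Proposition~\ref{prop:layers}.
\begin{enumerate}
\item If $C_N$ is smooth, then for any given choice of the arcs $\eta_j$, it contains two letters dual to each $h_j$.
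\item If $C_N$ is nodal, then for some choice of the arcs $\eta_j$, it contains one letter dual to each $h_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose disjoint arcs from $\partial D$ to the special values whose interiors consist of good values. Their images under $\rho$ are disjoint paths outside $\Delta$. Join these to $u=0$ inside $\Delta$, avoiding the earlier paths. As $u$ follows one of the resulting paths, one root $\varrho$ leaves $D$ and runs along the chosen arc to a special value $\theta$. The other roots remain in $D$.

Use $\varrho$ as the parameter, and translate so that $\theta=0$. In suitable coordinates $(v,y)$ at the tangency or node, the family is
\[(v^k-y^2)(\varrho-v)=\eps\,\omega(v,y,\varrho),\]
where $\omega$ is a unit, $k=1$ for a tangency, and $k=2$ for a node. After rescaling, $\omega(0)=1$. Away from this chart the curves stay smooth.

For small $\eps$, the family has exactly $k+1$ critical points, all nondegenerate. Their values are asymptotic to the solutions of $\varrho^{k+1}=(k+1)^{k+1}k^{-k}\eps$. This remains true as we deform $\omega$ to the constant $1$ by scaling its arguments, so we may assume $\omega=1$.

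Approach each critical value radially from a small, fixed circle $|\varrho|=\varrho_0$. For the positive critical value, the vanishing cycle is the real oval in the region $y^2<v^k$, $0<v<\varrho$. It lies over the segment that joins the positive branch value near $0$ to the cluster near $\varrho$. Outside that cluster, it is the lift of this segment through the ramification point. The other vanishing cycles are the images of this one under the symmetries
\[(v,y,\varrho)\mapsto(\zeta v,\zeta^{k/2}y,\zeta\varrho),\qquad \zeta^{k+1}=1.\]

Now move $\varrho$ along the circle to the chosen arc, and then back into $D$. By Lemma~\ref{lem:transport}, the segment is dragged along behind the root. If $k=1$, each of the two segments becomes the chosen arc. So both vanishing cycles are dual to the corresponding band, which proves (1).

If $k=2$, the branch values near $0$ are approximately $\pm(\eps/\varrho)^{1/2}$. They turn through $-\pi/3$ while $\varrho$ turns through $2\pi/3$. Hence the segments for two consecutive critical values become disjoint arcs that end at different branch values. We take these two arcs to be among the $\eta_j$. This proves (2).
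\end{proof}

Finally, we compare the nodal case with the smooth case.

\begin{lemma}\label{lem:smoothing}
Suppose that $C_N$ is nodal. Then there is a section $J'$ of $N$ with smooth zero set such that, for small $\eps$, the curve $\Sigma$ is joined through smooth members of $|\mu A+N|$ to the corresponding curve for $J'$. Transport along this path preserves the subsurfaces $\Sigma_{[i,j]}$. It carries the bands $h_j$ to the bands determined by a system of arcs for $J'$.
\end{lemma}

\begin{proof}
Let $J_1$ be a general section of $N$. Put $J_\delta=J+\delta J_1$ for $0\leq\delta\leq\delta_0$, and let $J'=J_{\delta_0}$. For small $\delta_0$, the points of $D$ remain good, and the proof of Lemma~\ref{lem:transport} applies uniformly in $\delta$ away from the nodes.

Near a node, the curve is the zero set of a Morse function. To first order, the critical value of this function is $\delta J_1-\eps G/(a^\mu p)$, evaluated at the node. Since $J_1$ is general, the two terms have different arguments. The critical value is therefore nonzero, so the curve is smooth and has two simple branch values near the node.

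Thus the branched coverings given by $v$ form a topologically trivial family as $\delta$ varies. The argument of each critical value moves through a fixed angle. Hence the resulting isotopy class of the arcs does not depend on $\eps$, once $\eps$ is small.
\end{proof}

\section{Ample divisors and cyclic branched covers}\label{sec:proof}

In this section, we write the surfaces of Theorem~\ref{main} as fiber sums and complete the proof. If $A$ has degree one, then the ambient variety is $\CP^3$ or $\CP^2$, and the result is contained in \cite[Theorem~1.1]{LCM}. We therefore assume that the degree is at least two.

\subsection{A Lefschetz fibration}

We treat the two cases together. In each, we specify a threefold $M$, a surface $S=\{z=0\}\subset M$, and sections $\alpha$ and $\beta$ with $\alpha\beta=B_0$. The number $\kappa>0$ is a small parameter.

In case (1), let $M$ be the given threefold, and let $z$ be a general section of $A$. The surface $S$ is simply-connected by the Lefschetz hyperplane theorem. Apply Section~\ref{sec:pencil} with $\mu=7$, using general sections $J,s,a,G$ defined on $M$. Set
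\[\alpha=a,\qquad \beta=Ja^{\mu-1}q(s/a),\qquad F=F_0+\kappa^{-1}z\beta.\]

In case (2), let $S$ be the given surface, let $M$ be the total space of $L$, and let $z$ be the tautological section. Apply Section~\ref{sec:pencil} with $\mu=(n-1)m$ and with $(n-1)N$ in place of $N$. For $J$, take the product of general sections $J_\alpha$ of $N$ and $J_\beta$ of $(n-2)N$; its zero set is smooth or nodal. Factor the binary form $a^\mu q(s/a)$ as $R_\alpha R_\beta$, with $\deg R_\alpha=m$. Set
\[\alpha=J_\alpha R_\alpha,\qquad \beta=J_\beta R_\beta,\qquad F=F_0+\kappa^{-1}z\beta+z^{n-1}.\]
When $n=2$, we take $\beta=1$ and omit the last term.

In both cases, let $B$ be a general section in the class of $F_0$, pulled back from $S$ in case (2). Define
\[X=\{zF+\kappa^2\alpha B=0\}\subset M,\qquad f=\frac{z}{\alpha}=-\frac{\kappa^2B}{F}.\]

\begin{lemma}\label{lem:fibration}
For small $\kappa$, and after a small general perturbation of $\alpha$, $F$, and $B$, the surface $X$ is smooth and diffeomorphic to the surface in Theorem~\ref{main}. The map $f\colon X\to\CP^1$ is a Lefschetz fibration with fiber $\Sigma$ and word $ww'$, where
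\begin{enumerate}
\item $w$ contains the letters of Propositions~\ref{prop:layers} and~\ref{prop:dual}, with their cyclic order cut at any prescribed place; and
\item $w'$ is the word of a Lefschetz pencil on $S$ through $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (2), we perturb $F$ by perturbing its coefficients as a polynomial in $z$. For general data, the sections $z,\alpha,F,B$ have no common zero, so $f$ is defined everywhere. The curve $f^{-1}(\infty)=\{\alpha=F=0\}$ is smooth. The surface $X$ is smooth away from $\alpha=0$ by Bertini's theorem. It is smooth along $\alpha=0$ because $\alpha$ is transverse to $z$ and to $F$, and the four sections have no common zero.

The fiber over a finite value $t$ is
\[\{z=t\alpha,\ \ tF+\kappa^2B=0\}.\]
When the surface $\{z=t\alpha\}$ is smooth, the sections $B$ for which this fiber is worse than one-nodal form a set of codimension at least two. Only finitely many of these surfaces are singular. Each of them has a single node, and a general $B$ cuts a smooth curve on it. So $f$ is a Lefschetz fibration.

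The smooth members of $|8A+N|$ form a connected family. So do the smooth surfaces in the total space of $L$ that are defined by monic polynomials of degree $n$ in $z$. This identifies the diffeomorphism type of $X$.

Now divide the base along the circle $|t|=\kappa^{3/2}$, and let $\kappa\to0$. Inside the circle, put $u=\kappa^2/t$. The fibers converge uniformly to the members $\{F_0+uB=0\}$ of a Lefschetz pencil on $S$. Outside the circle, put $u=t/\kappa$. For bounded $u$, the fibers converge uniformly to the curves $\{F_0+u\alpha\beta=0\}=\Sigma_u$ in $S$.

Near the circle itself, all fibers are close to $\Sigma$ and are canonically identified with it. The paths of Section~\ref{sec:pencil} can therefore be joined to a base point on the circle, with their cyclic order cut anywhere. We then complete them to a distinguished system. All of this is stable under the final perturbation.
\end{proof}

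\subsection{Three complete blocks}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the fibration of Lemma~\ref{lem:fibration}. The twists of $w'$ have trivial product. By Zariski's theorem on general lines, they generate the monodromy group of the complete linear system containing $\Sigma$. By Theorem~\ref{thm:BS}, this group is the stabilizer of an $r$--spin structure $\xi$.

The Lefschetz pencils through any given smooth curve form a nonempty Zariski open set, which is connected. So, up to Hurwitz equivalence, $w'$ is also the word of any other Lefschetz pencil in the linear system, transported along any path of smooth curves. We apply this to a small Lefschetz perturbation of the pencil in Section~\ref{sec:pencil}. If $C_N$ is nodal, we first smooth it by Lemma~\ref{lem:smoothing}.

It follows that we can choose paths so that $w$ and $w'$ contain, respectively,
\[P_1\cdots P_{\mu-1}\,Q_{\mu-1}\cdots Q_1\qquad\text{and}\qquad Q'_{\mu-1}\cdots Q'_1\,P'_1\cdots P'_{\mu-1}.\]
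Each layer with index $i$ lies on $Y_i$ and is as in Proposition~\ref{prop:layers}. In addition, for every $j$, the word $w$ contains one letter dual to $h_j$, and $w'$ contains two.

\smallskip
\emph{Regluing.} The subsurfaces $Y_1$, $Y_3$, and $Y_{\mu-1}$ have disjoint interiors. By~\eqref{eq:Vb}, Proposition~\ref{prop:shift} applies to each of the pairs
\[(P_1,P'_1),\qquad (P_3,Q'_3),\qquad (Q_{\mu-1},Q'_{\mu-1}).\]
Let $\phi$ be the product of the three resulting diffeomorphisms. It preserves $\xi$, so by (H2) we may replace $w'$ by $\phi(w')$. Note that $\phi$ preserves $\Sigma_{[1,2]}$, $\Sigma_{[3,\mu]}$, and $\Sigma_{[1,\mu]}$. It also takes letters dual to $h_j$ to letters dual to $h_j$.

Group the layers of $w\,\phi(w')$ as follows, keeping their order:
\[
\underbrace{P_1}_{\mathrm{III}}\;
\underbrace{P_2\cdots P_{\mu-1}}_{\mathrm{II}}\;
\underbrace{Q_{\mu-1}\cdots Q_1\;\phi(Q'_{\mu-1})}_{\mathrm{I}}\;
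\underbrace{\phi(Q'_{\mu-2}\cdots Q'_1)}_{\mathrm{II}}\;
\underbrace{\phi(P'_1\cdots P'_{\mu-1})}_{\mathrm{III}}.
\]
We check, using Lemma~\ref{lem:extend}, that each group builds $\Sigma_{[1,\mu]}$.
\begin{enumerate}
\item[(I)] The layers $Q_{\mu-1}$ and $\phi(Q'_{\mu-1})$ build $Y_{\mu-1}$. Then $Q_{\mu-2},\dots,Q_1$ build $\Sigma_{[1,\mu]}$ from $Y_{\mu-1}$.
\item[(II)] The layers $P_3$ and $\phi(Q'_3)$ build $Y_3$. Then $P_4,\dots,P_{\mu-1}$ build $\Sigma_{[3,\mu]}$ from $Y_3$. The layers $Q'_2$ and $Q'_1$ build $\Sigma_{[1,\mu]}$ from $\Sigma_{[3,\mu]}$. Since $\phi$ preserves both of these subsurfaces, so do $\phi(Q'_2)$ and $\phi(Q'_1)$.
\item[(III)] The layers $P_1$ and $\phi(P'_1)$ build $Y_1$. The layers $P'_2,\dots,P'_{\mu-1}$ build $\Sigma_{[1,\mu]}$ from $Y_1$, and again so do their images under $\phi$.
\end{enumerate}

\smallskip
\emph{Sorting.} Move all letters other than the layers and the dual letters to the front of the word. Give the letters of the layers level $0$, and give the three letters dual to $h_j$ level $j$. For $j\geq1$, a letter of level $j$ lies in $\Sigma_{[1,\mu]}\cup h_1\cup\dots\cup h_j$ and crosses the cocore of $h_j$ once. Twisting it about a letter of lower level preserves this property.

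By (H1), we can therefore interchange adjacent letters of different levels at will, always leaving the letter of lower level unchanged. We do this so that each of the groups I, II, and III receives one letter of each level $j\geq 1$. Each group now builds $\Sigma_{[1,\mu]}\cup h_1\cup\dots\cup h_K$, so each group is complete.

Group I is consecutive. Move it to the end of the word. This changes it by a single diffeomorphism, so it remains complete, and it leaves the other letters unchanged. Group II is now consecutive, and we move it to the end in the same way. This leaves group III consecutive as well. The word now contains three disjoint, consecutive, complete blocks. By Proposition~\ref{prop:criterion}, $X$ admits an efficient trisection.
\end{proof}

\end{document}
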